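\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
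\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\Spec}{Spec}

\title{The descending chain condition for $\beta$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the $\beta$-invariants of prime divisors over K-semistable log Fano pairs satisfy the descending chain condition, once the dimension and the denominators of the boundary are fixed and the volume is bounded below. They have no accumulation point smaller than $1$, and this bound is optimal. As a consequence, a uniform gap in the values of $\beta$ characterizes each of K-stability, K-polystability and K-semistability.
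\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the valuative criterion \cite{Fuj19,Li17}, a log Fano pair $(X,\Delta)$ is K-semistable exactly when $\beta_{X,\Delta}(E)=A_{X,\Delta}(E)-S_{X,\Delta}(E)$ is nonnegative for all prime divisors $E$ over $X$. Zhou and Zhuang \cite[Theorem 1.2]{ZZ21} proved that it is uniformly K-stable exactly when these numbers have a positive lower bound. Liu, Xu and Zhuang \cite{LXZ22} later showed that K-stability implies uniform K-stability. Their constructibility theorem for $\min\{\delta,\frac{n+1}{n}\}$ also makes the lower bound uniform over the K-stable members of a bounded family.

These results rest on the inequality $\delta(X,\Delta)>1$, under which a bound on $\beta(E)$ is a bound on the log discrepancy of $E$. In this paper we allow $\delta=1$, where no such bound holds, and we study the whole set of values of $\beta$. We find a gap above $0$, and in fact a gap above every real number.

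Fix positive integers $n,\ell$ and a real number $V>0$. Let $\cP=\cP(n,\ell,V)$ be the class of $n$-dimensional K-semistable log Fano pairs $(X,\Delta)$ with $\ell\Delta$ integral and $(-K_X-\Delta)^n\ge V$. Put
\[
\fB(n,\ell,V)=\{\beta_{X,\Delta}(E)\mid (X,\Delta)\in\cP,\ E\text{ a prime divisor over }X\}.
\]

\begin{theorem}\label{main}
\begin{enumerate}
\item The set $\fB(n,\ell,V)$ satisfies the descending chain condition $($DCC$)$.
\item For every $b<1$, the set $\fB(n,\ell,V)\cap[0,b]$ is a finite set of rational numbers.
\end{enumerate}
\end{theorem}

The divisors are arbitrary; they need not be dreamy. The statement is sharp in the following sense (Remark \ref{sharp}). The $\beta$-invariants of any single pair of dimension at least $2$ accumulate at $1$ from below, and even the gap above $0$ fails if the condition on $\ell$ or on $V$ is dropped.

Theorem \ref{main} extends the criterion of Zhou and Zhuang to all three stability notions. Part (1) below is the known case recalled above.

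\begin{theorem}\label{criteria}
There is $\epsilon=\epsilon(n,\ell,V)>0$ such that the following hold for every $n$-dimensional log Fano pair $(X,\Delta)$ with $\ell\Delta$ integral and $(-K_X-\Delta)^n\ge V$. Here $E$ ranges over the prime divisors over $X$.
\begin{enumerate}
\item $(X,\Delta)$ is K-stable if and only if $\beta(E)\ge\epsilon$ for all $E$.
\item $(X,\Delta)$ is K-polystable if and only if $\beta(E)=0$ for all $E$ induced by one-parameter subgroups of $\mathrm{Aut}(X,\Delta)$, and $\beta(E)\ge\epsilon$ for all other $E$.
\item $(X,\Delta)$ is K-semistable if and only if $\beta(E)\in\{0\}\cup[\epsilon,\infty)$ for all $E$. For $n\ge2$, this is also equivalent to the DCC for the set of all $\beta(E)$.
\end{enumerate}
\end{theorem}

A version for K-unstable pairs is given in Theorem \ref{twisted}.

The main difficulty is the following. The function $\beta$ is convex on each cone of monomial valuations. So if $\beta(z)=0$, the sequence $\beta(u+kz)$ is non-increasing in $k$, and the DCC requires it to become constant. We prove that it does, as a consequence of a general property of special valuations.

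\begin{theorem}[=Theorem \ref{conical}]\label{introconical}
Let $(X,\Delta)$ be a log Fano pair, $\sigma$ a cone of monomial valuations on a log smooth model, and $z\in\sigma$ a special valuation. Let $N_z$ be the smallest rational linear subspace containing $z$. Then on a neighborhood of $z$ in $\sigma$, the function $S_{X,\Delta}$ is affine along every translate of $N_z$.
\end{theorem}

Linearity on $N_z$ itself is known \cite{LX18,LXZ22}; there the associated graded rings are all isomorphic and finitely generated. On the translates, finite generation is not available. We replace it by a gradient estimate in terms of multiplier ideals, which is uniform in deformations of a klt singularity. The passage from Theorem \ref{introconical} to Theorem \ref{main} uses ultraproducts, as in the work of de Fernex and Musta\c{t}\u{a} on limits of log canonical thresholds \cite{dFM09}.

Section \ref{prelim} collects the results we quote. Section \ref{gradsec} proves the gradient estimate, and Section \ref{conesec} proves Theorem \ref{introconical}. Theorems \ref{main} and \ref{criteria} are proved in Section \ref{mainsec}. Section \ref{twistsec} treats the twisted setting.

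\section{Notation and preliminaries}\label{prelim}

We work over $\bC$ and follow \cite{Kol13} for singularities of pairs. Let $(X,\Delta)$ be a log Fano pair of dimension $n$. Choose $r$ such that $r\Delta$ is integral and $L=-r(K_X+\Delta)$ is Cartier, and let $R=\bigoplus_m R_m=\bigoplus_m H^0(X,mL)$.

\subsection{Invariants of valuations}

A quasi-monomial valuation $v$ defines a filtration $\cF_v^\lambda R_m=\{s\mid v(s)\ge\lambda\}$. Let $S_m(v)$ be the maximum of $\frac{1}{rm\dim R_m}\sum_i v(s_i)$ over all bases $(s_i)$ of $R_m$. It is attained by the bases compatible with $\cF_v$. Put $S(v)=\lim S_m(v)$, $A(v)=A_{X,\Delta}(v)$ and $\beta=A-S$; see \cite{BJ20}. For $v=\ord_E$ this is the normalization of $\beta$ used in \cite{ZZ21}. We also put
\[
\dist(v,w)=\sup\{|v(D)-w(D)| : D\in|-K_X-\Delta|_\bQ\}.
\]
Any two filtrations of $R_m$ have a common compatible basis \cite[Lemma 3.1]{AZ22}.

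Let $(Y,\Lambda)$ be a log smooth model and $\eta$ the generic point of a stratum. The monomial valuations at $\eta$ form a cone $\sigma=\QM_\eta(Y,\Lambda)=\bR_{\ge0}^d$ with lattice $\bZ^d$. On $\sigma$, the function $A$ is linear, and $S$ is homogeneous, continuous \cite[\S2]{BLX22} and concave \cite[\S4]{LXZ22}. Hence $\beta$ is convex and subadditive on $\sigma$.

A \emph{complement} is a divisor $\Gamma\in|-K_X-\Delta|_\bQ$ with $(X,\Delta+\Gamma)$ lc. It is an \emph{$N$-complement} if $N(K_X+\Delta+\Gamma)\sim0$.

\subsection{Special valuations}

Let $W=\Spec R$ and let $\Delta_W=\sum b_j\Delta_{W,j}$ be the cone over $\Delta$. Then $(W,\Delta_W)$ is klt and $K_W+\Delta_W\sim_\bQ0$. The $\bG_m$-invariant valuation on $W$ given by $s\mapsto v(s)+crm$ on $R_m$ has log discrepancy $A(v)+c$.

We write $\dv(I)$ for the divisorial part of the subscheme defined by an ideal $I$. A nontrivial quasi-monomial valuation $z$ is \emph{special} if $\gr_zR$ is finitely generated and
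\[
(W_0,\Delta_0)=\Big(\Spec\gr_zR,\ \sum b_j\dv(\ini_z I_{\Delta_{W,j}})\Big)
\]
is klt. This pair is then the cone over a log Fano pair. The $\bZ$-valued special valuations are those induced by nontrivial special test configurations.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite[Theorem A.2]{BLX22} A special divisorial valuation is an lc place of an $N$-complement, where $N$ depends only on $n$ and the coefficients of $\Delta$.
\item \cite[\S\S3--5]{LXZ22}, \cite[Theorem 1.1]{BLZ22} If $(X,\Delta)$ is K-semistable and $z$ is nontrivial with $\beta(z)=0$, then $z$ is special. If $z$ is also $\bZ$-valued, the central fiber of its test configuration is K-semistable.
\item \cite[Theorem 1.8]{LXZ22} If $0<\mu\le\min\{1,\delta(X,\Delta)\}$ is rational, $m$ is sufficiently divisible and $D\in\frac1{rm}|mL|$ is general, then $(X,\Delta+(1-\mu)D)$ is K-semistable.
\item \cite[Theorem 1.3]{LXZ22} The stack of K-semistable log Fano pairs with fixed numerical invariants is of finite type and has a proper good moduli space.
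\item \cite[Lemma 3.7 and its proof]{ZZ21} If $(X,\Delta)$ is K-semistable and $\beta(E)<1$, there is a complement $\Gamma$ with $A_{X,\Delta+\Gamma}(E)<1$, and $E$ is dreamy. In particular $\beta(E)\in\bQ$.
\end{enumerate}
\end{theorem}

Part (3) is stated in \cite{LXZ22} for $\delta<1$. For $\delta\ge1$ it follows from $\ord_E(D)\le A(E)$.

For a $\bZ$-valued special or trivial valuation $\xi$, let
\[
\cW_\xi=\Spec\bigoplus_{m,\ \lambda\in\bZ}\pi^{-\lambda}\cF_\xi^\lambda R_m\longrightarrow\bA^1_\pi ,
\]
with boundary $\Delta_\cW$ the closure of $\Delta_W\times\bG_m$. This is the cone over the test configuration of $\xi$. The pair $(\cW_\xi,\Delta_\cW+W_0)$ is plt and $K_{\cW_\xi}+\Delta_\cW\sim_\bQ0$. We extend a valuation $v$ on $X$ to $R[\pi^{\pm1}]$ by $v(\sum\pi^is_{i,m})=\min(i+v(s_{i,m}))$, where $s_{i,m}\in R_m$. The extension of $\xi$ is $\ord_{W_0}$, so $(\cW_\xi,\Delta_\cW+(1-A(\xi))W_0)$ is crepant birational to $(W\times\bA^1,\Delta_W\times\bA^1+W\times0)$. Thus, if $v\ge\xi$ on $R$,
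\begin{equation}\label{discrepancy}
A_{\cW_\xi,\Delta_\cW}(v)=1+A(v)-A(\xi).
\end{equation}

\subsection{Multiplier ideals}

Let $s\ne0$ be a function, or a section of a line bundle, on a klt pair $(Z,B)$. We write $\cJ(Z;s^c)$ for the multiplier ideal of $(Z,B+c\dv s)$. For divisorial $v$ we have
\begin{equation}\label{lower}
v(\cJ(Z;s^c))>c\,v(s)-A_{Z,B}(v).
\end{equation}
Suppose that $r(K_Z+B)$ is Cartier and $0\neq g\in\mathrm{Jac}_Z\cdot\cO_Z(-rB)$. Takagi's subadditivity theorem \cite{Tak13} gives $g\,\cJ(Z;s^{c+c'})\subset\cJ(Z;s^c)\cJ(Z;s^{c'})$. Hence, for positive integers $j$ and rational $c>0$,
\begin{equation}\label{subadd}
g^js\in\cJ(Z;s^{1/j})^j\qquad\text{and}\qquad v(\cJ(Z;s^c))\le c\,v(s)+v(g).
\end{equation}
We also use the vanishing and restriction theorems of \cite[Chapter 9]{Laz04}.

\subsection{Families and ultraproducts}\label{families}

The class $\cP$ is bounded \cite{Jia20,Che20}, and K-semistability is an open condition \cite{BLX22}. When working with $\cP$, we fix $r$ so that $R$ is generated by $R_1$ for all its members.

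Consider a $\bQ$-Gorenstein family of log Fano pairs with complements $\Gamma_t$ over a smooth connected base, with a fiberwise log resolution $(Y_t,\Lambda_t)$. The cones of $\QM(Y_t,\Lambda_t)$ are then independent of $t$, and two facts hold.
\begin{itemize}
\item[(F1)] For every $w$ in these cones, $S_t(w)$ is at least its value on the geometric generic fiber. This follows from the semicontinuity of $h^0$.
\item[(F2)] If $F$ is a toroidal divisor with $A_{X_t,\Delta_t+\Gamma_t}(F)<1$, then $S_t(F)$ is independent of $t$. This is a consequence of the invariance of log plurigenera \cite[Theorem 1.8]{HMX13}; see \cite[\S4]{BLX22}. By continuity, $S_t$ is independent of $t$ on the cones of lc places.
\end{itemize}

Fix a non-principal ultrafilter on the positive integers. ``Almost all $i$'' means all $i$ in some member of it, and limits of sequences are taken along it. The ultrapower $\Bbbk$ of $\bC$ is abstractly isomorphic to $\bC$, so our results apply over $\Bbbk$. A sequence of subschemes, divisors or sections of bounded degree defines an object over $\Bbbk$. Conversely, a finite collection of objects over $\Bbbk$ spreads out over a finitely generated $\bC$-subalgebra of $\Bbbk$. Its $i$-th component is, for almost all $i$, the fiber over a closed point $t_i$. Every dense open subset of the base contains $t_i$ for almost all $i$.

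\section{A gradient estimate}\label{gradsec}

Let $\bK$ be the field of complex Puiseux series in $\pi$, with valuation $\ord$, where $\ord\pi=1$, and valuation ring $\bO$. Fix an affine klt pair $(W_0,\Delta_0)$ of dimension at least $2$. Embed $W_0$ in $\bA^q$ with ideal $I_0\subset\bC[x_1,\dots,x_q]$, so that no $x_i$ is constant on $W_0$. Fix ideals $I_j\supset I_0$ with $\Delta_0=\sum_{j\ge1}b_j\dv(I_j)$.

\begin{definition}
A \emph{$k$-deformation} is a normal closed subvariety $\cW\subset\bA^q\times\bA^1_\pi$ whose fiber over $0$ is $W_0$, with a boundary $\Delta_\cW=\sum_{j\ge1} b_jD_j$, such that:
\begin{enumerate}
\item the $D_j$ are prime divisors dominating $\bA^1$, the pair $(\cW,\Delta_\cW+W_0)$ is plt, and $K_\cW+\Delta_\cW\sim_\bQ0$;
\item for all $j\ge0$, every element of $I_j$ is divisible by $\pi^k$ in $\cO(D_j)$, where $D_0=\cW$.
\end{enumerate}
An \emph{arc} is a point $x\in\cW(\bO)$ over $\bC[\pi]$, and $\ord_xf=\ord f(x)$. An \emph{integral tangent vector} at $x$ is a vector $\nu\in\bO^q$ tangent at $x$ to the generic fiber of $\cW\to\bA^1$.
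\end{definition}

\begin{proposition}\label{gradient}
For every $M>0$ there is an integer $C$ with the following property. Let $\cW$ be a $k$-deformation with $k\ge C$. Let $0\ne s\in\cO(\cW)$ and $\lambda\in\bR$, and let $x$ be an arc such that
\[
\ord_xs\ge\lambda\qquad\text{and}\qquad\ord_x\cJ(\cW;s^c)\ge c\lambda-M\quad\text{for all }c\in(0,1].
\]
Then $\ord(\nu s)\ge\lambda-C$ for every integral tangent vector $\nu$ at $x$.
\end{proposition}

We will bound $s$ on a weighted ball around $x$ whose radius does not depend on $s$, and then differentiate. The next lemma provides coordinates in which such balls have klt reduction. Initial forms are always forms of lowest weight.

\begin{lemma}\label{reduction}
Let $F\supset\bC(\pi)$ be an algebraically closed field with a valuation ring $O_F\supset\bC[\pi]$ such that $O_F\ne F=O_F[1/\pi]$. Let $y\in W_0(F)$. Then there are $P_1,\dots,P_p\in F[x]$ vanishing at $y$, and positive integer weights $h_l$ on variables $u_1,\dots,u_p$, with the following properties.
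\begin{enumerate}
\item For $i\le q$, the polynomial $P_i$ is $x_i-y_i$ times an integer power of $\pi$.
\item Let $J_j\subset F[u]$ be the preimage of $I_jF[x]$ under $u_l\mapsto P_l$. Let $\bar J_j$ be the reduction of $\ini(J_j)\cap O_F[u]$ to the residue field. Then $\bar J_0$ defines a normal variety $Q$ of dimension $\dim W_0$, and $(Q,\Delta_Q=\sum b_j\dv(\bar J_j))$ is klt.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a Koll\'ar component over $y\in(W_0,\Delta_0)_F$, which exists by \cite[Lemma 1]{Xu14}. With its different it is a log Fano pair $(G,\Delta_G)$. The degeneration of $(W_0,\Delta_0)_F$ induced by $\ord_G$ is the orbifold cone over $(G,\Delta_G)$. Its ring is $\bigoplus_iH^0(G,\lfloor iH\rfloor)$, where $H=-G|_G$ is a positive multiple of $-(K_G+\Delta_G)$ up to $\bQ$-linear equivalence \cite[\S2.4]{LX20}. We extend this cone over $O_F$.

By Theorem \ref{known}(3), the pair $(G,\Delta_G)$ becomes K-semistable after adding a boundary proportional to $H$. The stack in Theorem \ref{known}(4) is universally closed. So this pair extends over the valuation ring of some valued extension of $F$. The existence of such a model is expressed by finitely many polynomial equations and valuation inequalities. Algebraically closed nontrivially valued fields are existentially closed \cite{Rob56}, so a model exists over $O_F$.

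Descend it to a finitely generated $\bC$-subalgebra of $O_F$, over whose fraction field $H$ is also defined, and resolve singularities. We obtain a smooth affine variety $T$, a dominant map $\Spec O_F\to T$ and a family $\cG\to T$. Its fibers are integral, so vertical prime divisors are pulled back from $T$. Hence the closure $\mathcal H$ of $H$ and the divisor $K_\cG+\Delta_\cG$ are $\bQ$-Cartier and proportional over $T$, and we may discard the added boundary.

Form the relative cone $\Spec\bigoplus_iH^0(\cG,\lfloor i\mathcal H\rfloor)$ with its boundary. Let $\Sigma$ be the pullback of the sum of the coordinate hyperplanes at a closed point $t\in T$. Near the fiber over $t$, the pair $(\cG,\Delta_\cG+\Sigma)$ is lc and has no lc center strictly contained in that fiber. The same is true of the cone: away from the vertex section it is a crepant Seifert bundle over $\cG$, and the divisor over the vertex section has positive log discrepancy (cf.\ \cite[\S3.1]{Kol13}). By \cite[Theorem 4.54]{Kol23} and adjunction, the cone is flat over $T$ with klt fibers.

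Pulling back gives a flat graded $O_F$-model of the original cone with klt special fiber. Let the $P_l$ be lifts of homogeneous generators of positive degree of this model, and put $h_l=\ord_GP_l$. We may include the elements $\pi^{a}(x_i-y_i)$ for a large integer $a$. Then $\ini(J_0)$ is the ideal of the cone and $\ini(J_0)\cap O_F[u]$ is the ideal of its model. The divisorial parts of the $\bar J_j$ are the specializations of those of the $\ini(J_j)$. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{gradient}]
Suppose that for each $k$ there are a $k$-deformation and data $(s,\lambda,x,\nu)$ on it which satisfy the hypotheses and have $\ord(\nu s)<\lambda-k$.

\emph{Step 1: coordinates.} In the ultrapower of $\bK$, the elements of order at least $-a$ for some integer $a$ form a valuation ring. Let $F$ be a maximal subfield of this ring containing $\bC(\pi)$. It is algebraically closed and maps isomorphically onto the residue field. Put $O_F=\{f\in F\mid\ord f\ge0\}$, so that $F=O_F[1/\pi]$. The sequence of arcs reduces to a point $y\in W_0(O_F)$. In terms of components, $\ord_x(x_i-y_i)\to\infty$ with $k$.

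Apply Lemma \ref{reduction}. For each $j\ge0$, choose finitely many $f\in J_j$ whose initial forms lie in $O_F[u]$ and reduce to nonzero generators $\bar f$ of $\bar J_j$. Replace $P_l$ by $\pi^{-a_0h_l}P_l$ and $f$ by $\pi^{-a_0\deg\bar f}f(\pi^{a_0h_l}u_l)$ for a large integer $a_0$. Then take components. We find an integer $a$, independent of $k$, such that the following hold for almost all $k$.
\begin{itemize}
\item[(a)] $\pi^aP_l\in\bO[x]$, and $x_i=y_i+\pi^{a_i}P_i$ with $y_i\in\bO$ and integers $a_i>0$. Moreover $\ord_xP_l\to\infty$ with $k$.
\item[(b)] Each chosen $f\in J_j$ lies in $\bO[u]$, reduces to $\bar f$, and has no monomial of weight less than $\deg\bar f$. The function $f(P)$ is divisible by $\pi^{k-a}$ on $D_j$.
\item[(c)] The $\bar f$ define a complex klt cone $(Q,\Delta_Q)$.
\end{itemize}
The cones in (c) are fibers of a single family of klt cones, and $\alpha$-invariants are bounded below in bounded families. So there is a rational $c_0\in(0,1)$, independent of $k$, such that
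\begin{equation}\label{alpha}
\big(Q,\Delta_Q+\tfrac{c_0}{\mu}\dv\varphi\big)\text{ is klt for all homogeneous }\varphi\neq0\text{ of degree }\mu>0.
\end{equation}
Put $d=\dim W_0+1$ and fix an integer $\rho$ with $c_0\rho\ge ad+M$. Fix $k$ such that (a)--(c) hold, $\ord_xP_l\ge\rho h_l$ for all $l$, and $k-a$ exceeds all $\rho h_l$ and all $\rho\deg\bar f$.

We truncate the finitely many coefficients of $y$, the $P_l$ and the $f$ at high order. This preserves the properties above and makes these coefficients Laurent polynomials in $\varpi=\pi^{1/e}$ for some $e$. Let $\cW'$ be the base change of $\cW$ to $\bA^1_\varpi$. Then
\begin{equation}\label{basechange}
\cJ(\cW';s^c)\subset\cJ(\cW;s^c)\cO_{\cW'}.
\end{equation}
Indeed, the left side is Galois invariant, so it is generated by elements $\varpi^i\varphi$ with $\varphi\in\cO(\cW)$ and $0\le i\le e-1$. The ramification divisor is $(e-1)\dv\varpi$, so each such $\varphi$ lies in $\cJ(\cW;s^c)$.

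\emph{Step 2: a first ball.} Let $U=\Spec\bC[\varpi,P_1,\dots,P_p]$, the ring being taken inside $\cO(\cW')[1/\varpi]$. By (a), $U$ is a chart of the blowup of $\cW'$ along $(\pi^a,\pi^aP_1,\dots,\pi^aP_p)$, and $x$ lifts to $U$ with center the origin. By (b), the fiber $U_0=\{\varpi=0\}$ is a closed subscheme of $Q$. It is nonempty of dimension $\dim Q$, so $U_0=Q$. Thus $U$ is normal. The strict transform $\Delta_U$ of the boundary satisfies $K_U+\Delta_U\sim_\bQ0$, since $U_0$ is irreducible and principal. We claim that
\begin{equation}\label{global}
\pi^{ad}\cJ(U;s^c)\subset\cJ(\cW';s^c)\cO_U.
\end{equation}

Let $\overline U\supset U$ be the normalized blowup, with tautological ideal sheaf $\cO(1)$. Take a log resolution $\phi\colon\cY\to\cW'$ dominating $\overline U$. Let $\cF$ be the pushforward to $\overline U$ of $\cO_\cY(\lceil K_\cY-\phi^*(K_{\cW'}+\Delta_{\cW'}+c\dv s)\rceil)$. By Kawamata--Viehweg vanishing, $\cF(j)$ has no higher cohomology for $j\ge0$. So $\cF(d)$ is globally generated, by Castelnuovo--Mumford regularity. Its sections lie in $\cJ(\cW';s^c)$. The pair $(\cW',\Delta_{\cW'}+W_0)$ is lc, so $U_0$ has nonnegative discrepancy over $(\cW',\Delta_{\cW'})$. Hence $\cF|_U\supset\cJ(U;s^c)$. As $\cO(1)|_U=\pi^a\cO_U$, this proves \eqref{global}.

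\emph{Step 3: a smaller ball.} Give $\varpi$ the weight $1/e$ and $P_l$ the weight $\rho h_l$. For $\varphi\in\cO(U)$, let $\omega(\varphi)$ be the largest $t$ such that $\varphi$ is a linear combination of monomials in $\varpi,P$ of weight at least $t$. It is finite for $\varphi\ne0$ by Krull's theorem, and $\ord_x\ge\omega$.

By (b) and the choice of $k$, $\Spec\gr_\omega\cO(U)$ is a closed subscheme of $Q\times\bA^1_\varpi$. They have the same dimension, so they are equal. By (b) again, the degeneration of $\Delta_U$ is at most $\Delta_Q\times\bA^1$. The extended Rees algebra of $\omega$ therefore defines a normal pair with irreducible principal central fiber, and its log canonical divisor is $\bQ$-linearly trivial. Its multiplier ideals are graded. The restriction theorem now shows that each nonzero homogeneous element of $\cJ(Q\times\bA^1;(\ini_\omega s)^c)$ is the initial form of an element of $\cJ(U;s^c)$.

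We claim that $\omega(s)\ge\lambda$. Write $\ini_\omega s=\varpi^i\bar s$, where $\bar s|_{\varpi=0}$ is nonzero, of degree $\mu$ on $Q$. Then $\omega(s)=i/e+\rho\mu$. If $\mu=0$, then $\bar s$ is constant and $\omega(s)=\ord_xs\ge\lambda$.

If $\mu>0$, put $c=c_0/\mu$. By \eqref{alpha} and inversion of adjunction, $(Q\times\bA^1,\Delta_Q\times\bA^1+Q\times0+c\dv\bar s)$ is plt near $Q\times0$, and so everywhere by homogeneity. Hence $\varpi^{\lfloor ci\rfloor}$ is the initial form of some $\varphi\in\cJ(U;s^c)$, and
\[
\ord_x\varphi=\lfloor ci\rfloor/e\le c\,\omega(s)-c_0\rho .
\]
Together with \eqref{basechange} and \eqref{global}, this gives
\[
c\lambda-M\le\ord_x\cJ(\cW;s^c)\le c\,\omega(s)-c_0\rho+ad\le c\,\omega(s)-M,
\]
which proves the claim.

Finally, write $s$ as a combination of monomials of weight at least $\lambda$ and apply $\nu$. Since $\nu\varpi=0$ and $\ord(\nu P_l)\ge-a$, we get $\ord(\nu s)\ge\lambda-a-\rho\max h_l>\lambda-k$. This is a contradiction.
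\end{proof}

\section{The $S$-invariant near a special valuation}\label{conesec}

Let $(X,\Delta)$ be a log Fano pair and $\sigma=\QM_\eta(Y,\Lambda)=\bR^d_{\ge0}$.

\begin{theorem}\label{conical}
Let $z\in\sigma$ be special, and let $N_z\subset\bR^d$ be the smallest rational subspace containing $z$. There is a convex cone $\Omega\ni z$, open in $\sigma$, such that $S$ is affine on $\Omega\cap(w+N_z)$ for all $w\in\Omega$.
\end{theorem}

Choose homogeneous $s_1,\dots,s_q\in R$ of positive degree whose initial forms generate $\gr_zR$. They embed $W$ and $W_0$ in $\bA^q$. Let $I_0$ and $I_j$ be the initial ideals of the ideals of $W$ and $\Delta_{W,j}$. Let $\gamma_i$ be the integral linear form on $N_z$ with $\gamma_i(z)=z(s_i)$. If $\xi\in N_z\cap\bZ^d$ has direction close to that of $z$, then $\xi(s_i)=\gamma_i(\xi)$ and $\gr_\xi R\cong\gr_zR$ compatibly with the generators \cite[Lemma 2.10]{LX18}. So the functions $x_i=\pi^{-\gamma_i(\xi)}s_i$ embed $\cW_\xi$ in $\bA^q\times\bA^1$, with central fiber $W_0$.

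For $\tau\gg0$, let $\xi=\xi_\tau$ be a point of $N_z\cap\bZ^d$ nearest to $(\tau-\tau_0)z$, and let
\[
\Omega_\tau=\{w\in\sigma:|w-\tau z|<1\}.
\]
The space $N_z$ lies in the span of the smallest face of $\sigma$ containing $z$. So we can fix $\tau_0$ such that $w-\xi$ lies in a bounded subset of $\sigma$, independent of $\tau$, for all $w\in\Omega_\tau$. By \eqref{discrepancy}, there is an integer $M$ independent of $\tau$ such that each $w\in\Omega_\tau$ has a center on $\cW_\xi$ and
\begin{equation}\label{boundedA}
A_{\cW_\xi,\Delta_\cW}(w)\le M.
\end{equation}

For any given $k$, the variety $\cW_\xi$ is a $k$-deformation when $\tau\gg0$. Indeed, each of finitely many generators of $I_j$ is the $z$-initial form of an equation of $W$ or $\Delta_{W,j}$. The $\xi$-weights of the other terms exceed that of the initial form by amounts tending to infinity with $\tau$.

For $\zeta\in N_z$, consider the vector field $\Theta=\sum\gamma_i(\zeta)x_i\,\partial/\partial x_i$ on $\bA^q$. The next lemma says that it is almost tangent to the fibers of $\cW_\xi$, even close to their singularities.

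\begin{lemma}\label{tangent}
Fix $\zeta$ and $k\ge1$. If $\tau\gg0$, then for every arc $x$ of $\cW_\xi$ at which the generic fiber is smooth, there is an integral tangent vector $\nu$ at $x$ with $\nu\equiv\Theta(x)\pmod{\pi^k}$.
\end{lemma}

\begin{proof}
Let $\mathbb T$ be the torus with cocharacter lattice $N_z\cap\bZ^d$. Let $t_1,\dots,t_e$ be a basis of its characters, each positive on $z$, and write $\zeta_j=\langle\zeta,t_j\rangle$. Embed $\mathbb T\times W$ in $\bA^e\times\bA^q$ by the functions $t_j$ and $x_i=t^{-\gamma_i}s_i$. Let $\cZ$ be a log resolution of its closure and of the divisor $\prod t_j=0$, chosen to be an isomorphism over $\mathbb T\times W^{\rm sm}$. The variety $\cZ$ does not depend on $\tau$. Each component $Z_l$ of $\prod t_j=0$ gives a cocharacter $n_l$, with $\langle n_l,t_j\rangle=\ord_{Z_l}t_j$.

The arc $x$, together with $t_j=\pi^{\langle\xi,t_j\rangle}$, lifts to $\cZ$. Choose local coordinates at its center that include equations $y_l$ of the components $Z_l$ through that point. Then $\xi=\sum\ord_x(y_l)\,n_l$. Call $l$ \emph{large} if $\ord_xy_l\ge k$. The distance from $\tau z$ to the span of the $n_l$ with $l$ large is bounded independently of $\tau$ and $x$. There are finitely many possible spans, and $z$ lies in no proper rational subspace of $N_z$. So this span is $N_z$ when $\tau\gg0$.

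It follows that the matrix $(y_l\,\partial\log t_j/\partial y_l)(x)$, with $l$ large, has rank $e$ modulo the maximal ideal of $\bO$. Hence there is a tangent vector $\nu_1=\sum_{l\text{ large}}c_ly_l\,\partial/\partial y_l$ at $x$ with $c_l\in\bO$ and $\nu_1t_j=\zeta_jt_j$ for all $j$. As $x_i$ is regular on $\cZ$, we have $\ord(\nu_1x_i)\ge k$. Translation in the first factor of $\mathbb T\times W$ gives a vector $\nu_2$ with $\nu_2t_j=\zeta_jt_j$ and $\nu_2x_i=-\gamma_i(\zeta)x_i$. Take $\nu=\nu_1-\nu_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conical}]
Let $y_1,\dots,y_d$ define the components of $\Lambda$ at $\eta$. Let $y_{d+1},\dots,y_n\in\cO_{Y,\eta}$ lift a transcendence basis of the residue field $\kappa(\eta)$, and let $y_0$ generate $L$ at $\eta$. For $\zeta=(\zeta_1,\dots,\zeta_d)\in N_z$, define a derivation of the function field of $W\times\bA^1$ by
\[
\theta=\sum_{j=1}^d\zeta_jy_j\frac{\partial}{\partial y_j}
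\]
in the coordinates $y_0,\dots,y_n,\pi$. On expansions at $\eta$, it multiplies the term of exponent $\alpha\in\bZ^d$ by $\langle\zeta,\alpha\rangle$. For $w$ in the interior of $\sigma$, we regard $\gr_wR_m$ as a subspace of $\kappa(\eta)[y_1,\dots,y_d]$, on which $\theta$ acts in the same way.

\emph{Claim. If $\tau\gg0$, then $\theta$ preserves $\gr_wR_m$ for all $m$ and all rational $w\in\Omega_\tau$ in the interior of $\sigma$.}

Let $C$ be the constant of Proposition \ref{gradient} for $M+1$, and put $k=C+M+2$. Take $\tau$ so large that $\cW=\cW_\xi$ is a $k$-deformation and Lemma \ref{tangent} applies. The exponents of the $z$-initial terms of $s_i$ all restrict to $\gamma_i$ on $N_z$. So $z(\theta s_i-\gamma_i(\zeta)s_i)>z(s_i)$. Since $w$ and $\xi$ are at bounded distance from $\tau z$, we may also assume that
\begin{equation}\label{close}
w(\theta x_i-\gamma_i(\zeta)x_i)\ge k\qquad\text{for all $i$ and all }w\in\Omega_\tau.
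\end{equation}

Let $w$ be as in the claim, let $0\ne s\in R_m$, and put $\lambda=\lfloor w(s)\rfloor$. Let $\mathcal A\subset R[\pi^{\pm1}]$ be the $\cO(\cW)$-algebra generated by $\pi^{-\lambda}s$ and the modules
\[
\pi^{M-\lfloor c\lambda\rfloor}\cJ(\cW;s^c),\qquad c\in(0,1].
\]
Only finitely many different modules occur, so $\mathcal A$ is finitely generated. By \eqref{lower} and \eqref{boundedA}, $w\ge0$ on $\mathcal A$. Choose a projective resolution $\cY\to\Spec\mathcal A$ with three properties: the center of $w$ is a divisor; the tangent spaces of the fibers of $\cW\to\bA^1$ extend to a subbundle $\cT\subset\cO_\cY^q$; and $K_\cY-\phi^*(K_\cW+\Delta_\cW)$ has snc support, where $\phi\colon\cY\to\cW$ is the induced map. Let $K$ be the round-up of this divisor. It is effective, it is exceptional over $\pi\ne0$, and $w(K)\le M$. Kawamata--Viehweg vanishing over the affine variety $\Spec\mathcal A$ gives
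\[
H^1(\cY,\cO_\cY(K))=0 .
\]

Every arc of $\cY$ satisfies the hypotheses of Proposition \ref{gradient} with the constant $M+1$. Apply that proposition and Lemma \ref{tangent} to general arcs through the components of $\{\pi=0\}\subset\cY$. We find that
\[
ds(\cT)\subset\pi^{\lambda-C}\cO_\cY ,
\]
and that the image of $\Theta$ in $\cO_\cY^q/\cT$ is divisible by $\pi^k$. So on the members of an affine cover of $\cY$ there are sections $\nu_\alpha$ of $\cT$ with $\nu_\alpha\equiv\Theta\pmod{\pi^k}$. Their differences lie in $\pi^k\cT$. Hence the differences of the functions $\nu_\alpha s$ form a cocycle with values in $\pi^{\lambda-C+k}\cO_\cY$. By the vanishing above, there is a rational function $s'$ such that, for all $\alpha$,
\[
s'-\nu_\alpha s\in\pi^{\lambda-C+k}\cO_\cY(K).
\]
Since $K$ is exceptional over $\pi\neq0$, we have $s'\in R[\pi^{\pm1}]$. By \eqref{close}, $\theta-\nu_\alpha\in\pi^k\cT$ at the center of $w$. Therefore
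\[
w(s'-\theta s)\ge\lambda-C+k-M>w(s).
\]
This inequality persists if we replace $s'$ by its component in $\pi^0R_m$. Thus $\theta(\ini_ws)\in\gr_wR_m$, and the claim is proved.

By linearity in $\zeta$, one $\tau$ works for all $\zeta\in N_z$. Let $w$ and $\zeta$ be rational, and consider a point $w_t=w+t\zeta$ of $\Omega_\tau$ in the interior of $\sigma$. Then $\gr_{w_t}R_m$ has a homogeneous basis of eigenvectors of $\theta$. For rational $t$ this follows from the claim. For irrational $t$, every $w_t$-homogeneous polynomial is an eigenvector. Lift this basis to $R_m$. For $t'$ near $t$, the initial forms of the lifts do not change. So the lifts remain a compatible basis, and their values are affine in $t'$. Hence $S_m$, and therefore $S$, is affine on such segments. By density and continuity, $S$ is affine on every set $\Omega_\tau\cap(w+N_z)$. Take $\Omega=\bR_{>0}\Omega_\tau$.
\end{proof}

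\begin{corollary}\label{polyhedral}
Assume that $(X,\Delta)$ is K-semistable, and let $Z=\{w\in\sigma\mid\beta(w)=0\}$.
\begin{enumerate}
\item $Z$ is a rational polyhedral cone. Let $z_1,\dots,z_p$ be lattice vectors generating it.
\item For every $M$ there is a bounded set $B\subset\sigma$ such that each $w\in\sigma$ with $\beta(w)\le M$ has the form $u+\sum n_jz_j$, with $u\in B$ and $n_j\in\bZ_{\ge0}$.
\item For $u\in\sigma$ and $J\subset\{1,\dots,p\}$, the value $\beta(u+\sum_{j\in J}n_jz_j)$ is constant once all $n_j$ are large.
\end{enumerate}
\end{corollary}

\begin{proof}
The set $Z$ is a closed convex cone. By subadditivity, adding an element of $Z$ does not increase $\beta$. Let $0\ne z\in Z$. It is special by Theorem \ref{known}(2); let $\Omega_z$ be the cone given by Theorem \ref{conical}. The set $\Omega_z\cap N_z$ is a neighborhood of $z$ in $N_z$. On it, $\beta$ is affine and nonnegative and vanishes at $z$, so it vanishes identically. Also
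\begin{equation}\label{invariance}
\beta(w+tz)=\beta(w)\qquad(w\in\Omega_z,\ t\ge0),
\end{equation}
because the left side is affine, nonnegative and non-increasing in $t$.

(1) Consider the compact convex set $Z\cap\{A=1\}$ and a point $z$ in it. If $w\ne z$ is a sufficiently close point of this set, then $2w-z\in\Omega_z$, and $\beta(2w-z)=\beta(2w)=0$ by \eqref{invariance}. So $w$ is not an extreme point. Hence there are only finitely many extreme points. If $z$ is one of them, then $\dim N_z=1$, because $\Omega_z\cap N_z\subset Z$.

(2) We first show that $\beta(w)\ge c|w-z|$ for a constant $c>0$, where $z$ is the point of $Z$ nearest to $w$. There are finitely many faces, so we may fix the face $\Phi$ of $Z$ whose relative interior contains $z$. Fix $z_\Phi$ in this relative interior. For $w\notin Z$, the vector $e=(w-z)/|w-z|$ belongs to the compact set $\mathcal E$ of unit vectors lying in both the normal cone of $Z$ and the tangent cone of $\sigma$ at $z_\Phi$. By \eqref{invariance}, there is $t_0$ such that $tz_\Phi+e\in\sigma$ and $\beta(tz_\Phi+e)=\beta(t_0z_\Phi+e)$ for all $t\ge t_0$ and $e\in\mathcal E$. This also holds, trivially, for $\Phi=0$. None of the points $t_0z_\Phi+e$ lies in $Z$, so $\beta\ge c>0$ on them. For $t\gg0$ we have $tz_\Phi-z\in Z$, and so
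\[
\beta(w)\ge\beta(tz_\Phi+w-z)\ge c|w-z|.
\]
Now let $\beta(w)\le M$. Write $z=\sum t_jz_j$ with $t_j\ge0$, and put $n_j=\max\{0,\lfloor t_j-M/c\rfloor\}$. Each nonzero coordinate of $\sum n_jz_j$ is smaller than the same coordinate of $z$ by at least $M/c$. Hence $w-\sum n_jz_j$ lies in $\sigma$, and it is bounded.

(3) We may assume that $z=\sum_{j\in J}z_j$ is nonzero. By \eqref{invariance}, $\beta(u+kz)$ is constant for $k\ge k_0$. If $k_0\le n_j\le k$ for all $j\in J$, then $\beta(u+kz)\le\beta(u+\sum_{j\in J} n_jz_j)\le\beta(u+k_0z)$.
\end{proof}

\section{Criteria for K-stability}\label{mainsec}

In this section we reduce Theorem \ref{main} to Corollary \ref{polyhedral}. We first show that a divisor with bounded $\beta$-invariant is at bounded distance from an lc place of a bounded complement. For small $\beta$ the divisor is itself such an lc place, by \cite[Theorem 3.10]{ZZ21}. The following lemma uses compatible bases in the manner of \cite{AZ22,LXZ22}.

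\begin{lemma}\label{compare}
Let $v,w$ be quasi-monomial valuations and $c\in\bR$. Assume that $w(D)+c\ge v(D)$ for all $D\in|-K_X-\Delta|_\bQ$. Then, for all such $D$,
\[
w(D)+c-v(D)\le(n+1)\big(S(w)+c-S(v)\big).
\]
\end{lemma}

\begin{proof}
Write $D=\frac1{rk}\dv s$ with $s\in R_k$. Choose a basis of $R_m$ compatible with $v$ and with the subspaces $s^jR_{m-jk}$. A basis element $f\in s^jR_{m-jk}$ satisfies
\[
w(f)+crm-v(f)\ge jrk\big(w(D)+c-v(D)\big).
\]
The average of the largest such $j$ over the basis is $\sum_{j\ge1}\dim R_{m-jk}/\dim R_m$, which is asymptotic to $\frac{m}{k(n+1)}$. Average the inequality, divide by $rm$, and let $m\to\infty$.
\end{proof}

\begin{proposition}\label{complement}
Let $(X,\Delta)$ be K-semistable and let $N$ be as in Theorem \ref{known}(1). If $\beta(E)<M$, there are an $N$-complement $\Gamma$ and a possibly trivial lc place $w$ of $(X,\Delta+\Gamma)$ with
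\[
\beta(w)\le M,\qquad\dist(w,\ord_E)\le(n+1)M,\qquad A_{X,\Delta+\Gamma}(E)\le(n+1)M.
\]
\end{proposition}

\begin{proof}
We approximate by Koll\'ar components on the cone $W$, following \cite{LX20}. Let $v$ be the invariant valuation with $v(s)=\ord_E(s)+rm$ on $R_m$, and let $\fa_k$ be its valuation ideals. Its log discrepancy is $a=A(E)+1$. By \cite[Lemma 4.8]{Zhu21}, $\lct(\fa_k)$ is computed by a $\bG_m$-invariant Koll\'ar component over the vertex. Let $v_k$ be its valuation, scaled so that $v_k(\fa_k)=k$. Then $A_{W,\Delta_W}(v_k)=k\lct(\fa_k)\le a$.

For $s$ homogeneous of positive degree, \eqref{lower} gives $\cJ(W;s^{(k+a)/v(s)})\subset\fa_k$. With a fixed $g$ as in \eqref{subadd}, we obtain
\[
k\le(k+a)\frac{v_k(s)}{v(s)}+\frac{a}{\lct(g)}.
\]
So for $k\gg0$, a rescaling of $v_k$ dominates $v$ and has log discrepancy at most $a+M-\beta(E)$. Write this rescaling as $s\mapsto w(s)+(c+1)rm$, with $w$ a valuation on $X$. Its graded ring is that of a Koll\'ar component, so $w$ is special or trivial. Let $\Gamma$ be an $N$-complement with $w(\Gamma)=A(w)$. By construction,
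\[
w(D)+c\ge\ord_E(D)\ \text{ for all }D\in|-K_X-\Delta|_\bQ,\qquad A(w)+c\le S(E)+M.
\]

Put $e=S(w)+c-S(E)\ge0$. Then $\beta(w)+e\le M$. As $\beta(w)\ge0$, both terms are at most $M$. By Lemma \ref{compare},
\[
0\le w(D)+c-\ord_E(D)\le(n+1)e .
\]
A general $D$ gives $0\le c\le(n+1)e$, and the bound on the distance follows. Taking $D=\Gamma$ gives
\[
A_{X,\Delta+\Gamma}(E)\le A(E)-A(w)-c+(n+1)e=\beta(E)-\beta(w)+ne\le(n+1)M.\qedhere
\]
\end{proof}

Next we need a uniform Fujita approximation. Fix $E$ and $m$. For $s\in R_{mj}$, let $\hat v(s)$ be the largest $\lambda$ such that $s$ is a sum of products $f_1\cdots f_j$ with $f_i\in R_m$ and $\sum\ord_Ef_i\ge\lambda$. Let $\hat S_m(E)$ be the $S$-invariant of this filtration. That is, $\hat S_m(E)$ is the limit over $j$ of the mean jumping number on $R_{mj}$ divided by $rmj$. The method of \cite[\S5]{BJ20} approximates $S(E)$ with an error proportional to $A(E)/m$. We apply it on a test configuration in order to remove the factor $A(E)$.

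\begin{lemma}\label{fujita}
Given $\cP$ and $M$, there are $m_0$ and $C$ with the following property. Let $(X,\Delta)\in\cP$ and $\beta(E)\le M$. Assume that $\dist(z,\ord_E)\le M$ for some $\bZ$-valued divisorial or trivial valuation $z$ with $\beta(z)=0$. Then $S(E)\le\hat S_m(E)+C/m$ for all $m>m_0$.
\end{lemma}

\begin{proof}
Let $(\cX,\Delta_\cX;\cL)$ be the test configuration with section ring $\cO(\cW_z)$. Its central fiber belongs to $\cP$ by Theorem \ref{known}(2). So this ring is generated in degree one over $\bC[\pi]$, with relations of bounded degree. For homogeneous $s\in R$, write $\tilde s=\pi^{-z(s)}s$.

There are $m_0\ge n$, depending only on $\cP$, and $0\ne g\in R_{m_0}$ such that $\tilde g$ is a section of $\mathrm{Jac}_\cX\cdot\cO(-r\Delta_\cX)\otimes\cL^{m_0}$. To get it, take a Jacobian minor of $\bG_m$-homogeneous relations that is nonzero on the central fiber. Multiply it by $\tilde h$, where $h\neq0$ is a section of suitable bounded degree vanishing on $r\Delta$.

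Put $v=\ord_E$ and $c=\max_{0\ne s\in R_1}(z(s)-v(s))\in[0,rM]$. The order of a section $f$ of $\cL^m$ along the extension of $v$ is $v(f)+cm$. The computation giving \eqref{discrepancy} shows that this extension has log discrepancy
\[
1+A(v)-A(z)+c/r=1+\beta(E)+S(E)-S(z)+c/r\le1+3M
\]
with respect to $(\cX,\Delta_\cX)$.

Let $0\ne s\in R_{(m-m_0)j}$ and $\fa=\cJ(\cX;\tilde s^{1/j})$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\fa\otimes\cL^m$ is globally generated. By \eqref{lower}, its sections $f$ satisfy $v(f)\ge\lambda$, where $\lambda=\lfloor v(\tilde s)/j\rfloor-C_1$ and the integer $C_1$ depends only on $\cP$ and $M$. By \eqref{subadd}, $\tilde g^j\tilde s$ is a section of $\fa^j\otimes\cL^{mj}$. So it is integral over the $\bC[\pi]$-algebra generated by these $f$. Thus $\pi^{-j\lambda}\tilde g^j\tilde s$ is integral over the extended Rees algebra of $\hat v$. That algebra is finitely generated, and it is normal after inverting $\pi$. So a fixed power of $\pi$ lies in its conductor. We conclude that
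\begin{equation}\label{approx}
\hat v(g^js)-z(g^js)\ge v(s)-z(s)-(C_1+1)j-C_2,
\end{equation}
where $C_2$ is independent of $j$ and $s$.

Take a basis of $R_{(m-m_0)j}$ compatible with $v$ and $z$. Multiply it by $g^j$ and extend it to a basis of $R_{mj}$ compatible with $z$. Apply \eqref{approx} to the first set of vectors. The remaining vectors satisfy $\hat v-z\ge-rMmj$, because the filtration of $z$ is generated in degree one. Averaging and letting $j\to\infty$, we get, with $t=1-m_0/m$,
\[
\hat S_m(E)-S(z)\ge t^{n+1}\big(S(E)-S(z)\big)-\frac{C_1+1}{rm}-M(1-t^n).
\]
Since $|S(E)-S(z)|\le M$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(X_i,\Delta_i)\in\cP$, and let $E_i$ be prime divisors over $X_i$ with $\beta(E_i)<M$. Let $b=\lim\beta(E_i)$. We will prove:
\begin{equation}\label{goal}
\text{for almost all $i$, we have $\beta(E_i)\le b$, with equality if $b<1$.}
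\end{equation}
This excludes strictly decreasing sequences, and also sequences of distinct values with limit less than $1$. The rationality statement is Theorem \ref{known}(5).

\emph{Step 1: a model.} Let $\Gamma_i$ and $v_i$ be the complements and lc places given by Proposition \ref{complement}. The bounded sequence $(X_i,\Delta_i,\Gamma_i)$ defines a log Fano pair $(X,\Delta)$ over $\Bbbk$ with a complement $\Gamma$. It is K-semistable by openness. Let $(Y,\Lambda)$ be a log resolution, where the reduced snc divisor $\Lambda$ contains the exceptional locus and the strict transform of $\Delta+\Gamma$. Then
\[
0\le A_{Y_i,\Lambda_i}(E_i)\le A_{X_i,\Delta_i+\Gamma_i}(E_i)\le(n+1)M.
\]
So the integer $A_{Y_i,\Lambda_i}(E_i)$ has the same value $a$ for almost all $i$. Choose $(Y,\Lambda)$ with $a$ minimal.

We identify $\QM(Y_i,\Lambda_i)$ with $\QM(Y,\Lambda)$. On it we write $S_i,\beta_i$ for the invariants of $(X_i,\Delta_i)$, and $S,\beta$ for those of $(X,\Delta)$. The function $A$ is the same for both. Let $w_i$ be the retraction of $\ord_{E_i}$. It is a lattice point of one cone $\sigma$ for almost all $i$, and $w_i\le\ord_{E_i}$ on sections. Using (F1), we have
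\begin{equation}\label{retraction}
A(E_i)=A(w_i)+a,\qquad S(E_i)\ge S_i(w_i)\ge S(w_i).
\end{equation}

Let $s=(s_i)$ be a nonzero element of $H^0(X,mL)$. We claim that
\begin{equation}\label{monomial}
\ord_{E_i}(s_i)=w_i(s_i)=w_i(s)\qquad\text{for almost all }i.
\end{equation}
The second equality holds because $s$ and almost all $s_i$ have the same Newton polyhedron. For the first, take a log resolution $(Y',\Lambda')$ over $Y$ such that $\Lambda'$ contains the exceptional locus and the preimages of $\Lambda$ and $\dv s$. The retraction $w_i'$ of $\ord_{E_i}$ to this model satisfies $w_i'(s_i)=\ord_{E_i}(s_i)$, and it retracts to $w_i$. Moreover
\[
a=A_{Y_i',\Lambda_i'}(E_i)+A_{Y_i,\Lambda_i}(w_i').
\]
By the minimality of $a$, the last term vanishes for almost all $i$. Then $w_i'\in\QM(Y_i,\Lambda_i)$, so $w_i'=w_i$. This proves \eqref{monomial}.

\emph{Step 2: we show that $S(E_i)-S(w_i)\to0$.} Almost all $v_i$ lie in one cone $\sigma'$ of lc places of $(X,\Delta+\Gamma)$, and $\beta_i=\beta$ on $\sigma'$ by (F2). By Corollary \ref{polyhedral}(2), we can write $v_i=z_i'+u_i'$, where $z_i'\in\sigma'$ is a lattice point with $\beta_i(z_i')=0$ and $u_i'\in\sigma'$ is bounded. Lemma \ref{compare} and the inequality $\beta_i(v_i)\ge0$ give, on $X_i$,
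\[
\dist(v_i,z_i')\le(n+1)\big(S_i(v_i)-S_i(z_i')\big)\le(n+1)A(u_i').
\]
Hence $\dist(z_i',\ord_{E_i})$ is bounded. So Lemma \ref{fujita} applies to the $E_i$, with constants $m_0$ and $C$ independent of $i$.

Fix $m>m_0$. Choose bases of $H^0(X_i,mL_i)$ compatible with $E_i$. They define a basis of $H^0(X,mL)$, and we spread out this basis. In every degree $mj$, the dimension of the span of a set of monomials in the basis can only drop under specialization. By \eqref{monomial}, a monomial whose specialization has order at least $\lambda$ along $E_i$ has $w_i$-value at least $\lambda$ on $X$. Therefore $\hat S_m(E_i)\le S(w_i)$ for almost all $i$, and
\[
0\le S(E_i)-S(w_i)\le C/m .
\]
Since $m$ is arbitrary, this proves Step 2.

\emph{Step 3: the inequality in \eqref{goal}.} By \eqref{retraction},
\begin{equation}\label{final}
\beta(E_i)=a+\beta(w_i)-\big(S(E_i)-S(w_i)\big).
\end{equation}
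So $\beta(w_i)$ is bounded for almost all $i$. Apply Corollary \ref{polyhedral}(2) to $\sigma$. A bounded sequence of lattice points is constant for almost all $i$. So we can write $w_i=u+\sum_{j\in J}n_{ij}z_j$, where $u\in\sigma$ is a fixed lattice point and $n_{ij}\to\infty$ for each $j\in J$. By Corollary \ref{polyhedral}(3), $\beta(u+\sum_{j\in J} n_jz_j)$ has a constant value $b'\ge0$ when all $n_j\ge k_0$, for some integer $k_0$. Now \eqref{final} and Step 2 give $b=a+b'$, and $\beta(E_i)\le b$ for almost all $i$.

\emph{Step 4: the equality in \eqref{goal}.} Suppose that $b<1$. Then $a=0$, so $\ord_{E_i}=w_i$ and $b=b'$. Put $w^*=u+(k_0+1)\sum_{j\in J}z_j$. At the finitely many lattice points $w^*$ and $w^*-z_j$, with $j\in J$, the function $\beta$ equals $b<1$. Apply Theorem \ref{known}(5) to the corresponding divisors over $X$, and then (F2) to the complements it provides. We find that $\beta_i$ also equals $b$ at these points for almost all $i$. For almost all $i$, the point $w^*$ is a convex combination of $w_i$ and the points $w^*-z_j$, with positive weight on $w_i$. The convexity of $\beta_i$ gives $\beta(E_i)=\beta_i(w_i)\ge b$.
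\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}]
By Theorem \ref{main}, we can choose $\epsilon>0$ with $\fB(n,\ell,V)\cap(0,\epsilon)=\emptyset$. A K-semistable pair is K-stable exactly when no divisor has $\beta=0$. It is K-polystable exactly when the divisors with $\beta=0$ are those induced by one-parameter subgroups \cite{Fuj19,Li17,BX19}. This gives all the assertions, except that the DCC implies K-semistability for $n\ge2$.

For that, suppose that $\beta(E)<0$. Choose a two-dimensional cone of monomial valuations in which $\ord_E=(1,0)$. The points $(k,1)$ correspond to prime divisors, and $\beta(k,1)/k\to\beta(E)$ by continuity. So $\beta$ is unbounded below.
\end{proof}

\begin{remark}\label{sharp}
(1) Let $n\ge2$. A general $D\in|mL|$ is a prime divisor with $\beta(D)=1-\frac{1}{(n+1)rm}$. So $1$ is the smallest accumulation point of the $\beta$-invariants of every K-semistable pair of dimension at least $2$, and the ascending chain condition always fails.

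(2) The bound on the volume is needed. A quasi-smooth surface of degree $8k+4$ in $\bP(2,2k+1,2k+1,4k+1)$ is a del Pezzo surface with $\alpha$-invariant greater than $\frac23$ \cite{JK01,CPS10}. Hence it is K-stable. It has a singular point of type $\frac1{4k+1}(1,1)$, and the exceptional curve $E$ over this point has $0<\beta(E)<A(E)=\frac2{4k+1}$.

(3) The coefficients cannot be allowed to range over a DCC set. For $k\ge4$, the pair on $\bP^1$ with three boundary points of coefficients $\frac14,\frac14,\frac12-\frac1k$ is K-stable and has volume greater than $1$. Its third point has $\beta=\frac1{2k}$.
\end{remark}

\section{Twisted setting}\label{twistsec}

For $0<\mu\le1$, a log Fano pair is $\mu$-twisted K-semistable exactly when $\mu\le\delta(X,\Delta)$; see \cite{BLZ22} and \cite[\S4]{ZZ21}. The next result applies in particular at the critical value $\mu=\delta(X,\Delta)$ of a K-unstable pair, which is rational by \cite[Theorem 1.2]{LXZ22}.

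\begin{theorem}\label{twisted}
Let $(X,\Delta)$ be a log Fano pair of dimension $n\ge2$, and let $\mu\in(0,1]$ be rational. The following are equivalent:
\begin{enumerate}
\item $(X,\Delta)$ is $\mu$-twisted K-semistable.
\item The numbers $A(E)-\mu S(E)$, for prime divisors $E$ over $X$, form a DCC set.
\end{enumerate}
In this case the set has no accumulation point smaller than $1$.
\end{theorem}

\begin{proof}
Suppose that $\mu\le\delta(X,\Delta)$. By Theorem \ref{known}(3), there are $D_0,\dots,D_n\in|-K_X-\Delta|_\bQ$ with no common point such that each $(X,\Delta+(1-\mu)D_i)$ is K-semistable. Given $E$, some $D_i$ does not contain its center, and then
\[
A(E)-\mu S(E)=\beta_{X,\Delta+(1-\mu)D_i}(E).
\]
Theorem \ref{main}, applied to these $n+1$ pairs, gives (2) and the last assertion. If $\mu>\delta(X,\Delta)$, the set contains a negative number. It is then unbounded below, as in the proof of Theorem \ref{criteria}.
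\end{proof}

\end{document}
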